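# Asymptotic Expansion for Random Walk in Random Scenery

Claude

*Autonomous unpublished manuscript*

**Summary.** A one-dimensional random walk in random scenery, divided by $n^{3/4}$, is asymptotically mixed normal by the theorem of Kesten and Spitzer. We determine the rate of this convergence. The Kolmogorov distance is $O(n^{-1/4})$ if the scenery has three moments and the step of the walk has a moment of order $5/2$. We find the exact constant and show that the order $5/2$ cannot be lowered. If the step has an exponential moment, we obtain expansions of every order in powers of $n^{-1/4}$: for the distribution function under Cramér's condition, and for the point probabilities in the lattice case. Down to the error $n^{-3/4}$, the scenery needs only moment conditions.

*Keywords and phrases.* Asymptotic expansion, random walk in random scenery, mixed normal distribution, Berry–Esseen bound, random symbol, self-intersection local time.

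## 1 Introduction

A limit theorem gives a usable approximation only when the size of its error is known. For sums of independent variables this information comes from the Berry–Esseen theorem and the Edgeworth expansion [11]. Much less is available when long-range dependence makes the variance random even in the limit.

A basic example is the random walk in random scenery, which models transport in layered media [10]. Let $S$ be a centered walk on $\mathbb Z$ with finite variance, and let $(\xi_x)$ be i.i.d. standardized variables independent of $S$. Put
$$Z_n=\sum_{k=0}^{n-1}\xi_{S_k}.$$
Kesten and Spitzer [6] and Borodin [1] proved that $n^{-3/4}Z_n$ converges to a mixed normal law. Its random variance is the self-intersection local time of Brownian motion.

Later refinements went in two directions. For the simple walk, Khoshnevisan and Lewis [7] coupled $Z_n$ with its limit when the scenery is Gaussian. Csáki, König and Shi [4] did so for sceneries with all moments. After normalization, their errors are almost surely $o(n^{-1/4+\epsilon})$ and $o(n^{-1/8+\epsilon})$, respectively. Castell, Guillotin-Plantard, Pène and Schapira [2] proved the local limit theorem, with a remainder $o(1)$. To our knowledge, the order of the Kolmogorov distance has not been determined and no correction term has been obtained, even for the simple walk in a coin-tossing scenery.

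Let us explain the difficulty. Given the walk, $Z_n$ is a sum of about $\sqrt n$ independent terms. Expanding its conditional characteristic function leads to expectations $E[Y_ne^{-t^2Q_n/2}]$, where $Q_n$ is the conditional variance and $Y_n$ is a product of self-intersection counts. These expectations must themselves be expanded in $n$. The moments of $Q_n$ are accessible, but summing their errors term by term produces a factor such as $e^{Ct^4}$, which rules out Fourier inversion. Moreover, for a lattice scenery the usual Edgeworth expansion of $\sqrt n$ i.i.d. terms already fails at the order $n^{-1/4}$.

The aim of this article is to find the exact rate and the complete expansion. Following Yoshida [12], we separate the correction to conditional normality from the correction caused by the random variance, and we express both by random symbols. The theorems of [12] require Malliavin nondegeneracy and do not apply to the present discrete model.

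To pass from moments to Laplace transforms, we use the polynomial method of Chen, Garza-Vargas, Tropp and van Handel [3], in the form for non-convergent expansions due to Magee, Puder and van Handel [9]. High frequencies are controlled by a block version of the path surgery in [2]. Steps with few moments are treated in the space of the scenery seen from the walker, as in [8].

Section 2 introduces the functionals and Section 3 the correction terms. The results are stated in Section 4. Section 5 expands the functionals of the walk. Sections 6 and 7 prove the theorems, and Section 8 gives an example.

## 2 Functionals

Let $S_0=0$, and let the steps of $S$ be i.i.d. copies of an integer-valued variable $X$. We always assume [A]. The other conditions are invoked when needed.

**[A]** $EX=0$, $EX^2=\sigma^2\in(0,\infty)$, and the support of $X$ generates $\mathbb Z$. Moreover, $E\xi_0=0$ and $E\xi_0^2=1$.

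**[B]** $Ee^{a|X|}<\infty$ for some $a>0$.

**[C]**$_m$ $\;E|\xi_0|^{m+2}<\infty$.

Write $p(\theta)=Ee^{i\theta X}$, $p_k(x)=P[S_k=x]$ and $\chi(u)=Ee^{iu\xi_0}$. Let $\kappa_r$ be the cumulants of $\xi_0$, and let $d$ be the period of the walk. We use two standard bounds:
$$\sup_xp_k(x)\le C(1+k)^{-1/2},\qquad |1-p(\theta)|\ge c\theta^2\quad(|\theta|\le\pi).$$
Positive constants $C,c$ may change from line to line. An estimate containing $M$ is asserted for every $M>0$, with constants depending on $M$.

Let $N_n(x)=\#\{0\le k<n:S_k=x\}$, so that $Z_n=\sum_xN_n(x)\xi_x$. Let $\ell$ be the local time at time one of a Brownian motion with variance $\sigma^2$. For integers $r\ge2$ put
$$V_{r,n}=n^{-(r+1)/2}\sum_xN_n(x)^r,\qquad V_r=\int\ell(y)^r\,dy,\qquad Q_n=V_{2,n},\qquad Q=V_2 .$$

**Lemma 1.**

(a) $EV_{r,n}\le C^r\sqrt{r!}$ and $EQ_n^k\le C^k\sqrt{k!}$. Each sequence $(V_{r,n})_n$ is bounded in every $L^q$, and $P[\max_xN_n(x)>n^{1/2+\epsilon}]=O(n^{-M})$ for $\epsilon>0$.

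(b) The $V_{r,n}$ converge jointly in law to the $V_r$.

(c) $Ee^{-\lambda Q_n}\le Ce^{-c\lambda^{2/3}}$ for $0\le\lambda\le n^{3/2}$. In particular, $Q$ has all negative moments.

*Proof.* (a) For $r\le n$, ordering the times of the visits gives
$$\sum_xEN_n(x)^r\le r!\,n\,e^r\Big(\sum_{j\ge0}e^{-rj/n}p_j(0)\Big)^{r-1}\le r!\,n\,C^r(n/r)^{(r-1)/2}.$$
For $r>n$ use $V_{r,n}\le n^{(r-1)/2}\le r^{r/2}$. Jensen's inequality with the weights $N_n(x)/n$ gives $V_{r,n}^k\le V_{(r-1)k+1,n}$. The remaining assertions follow.

(b) This is well known, and we recall the argument. Put $\ell_n(y)=n^{-1/2}N_n(\lfloor\sqrt n\,y\rfloor)$. Since $E|\sum_{k<n}e^{i\theta S_k}|^2\le n+4n/|1-p(\theta)|$, the Fourier transform of $\ell_n$ satisfies $E|\hat\ell_n(\tau)|^2\le C\tau^{-2}$. Donsker's theorem handles bounded $\tau$, so $\ell_n\to\ell$ in law in $L^2(\mathbb R)$. Now use $V_{r,n}=\int\ell_n^r$, part (a) and interpolation.

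(c) For $\lambda\ge1$, take $b=\lfloor\lambda^{2/3}\rfloor$ consecutive time blocks of length $q=\lfloor n/b\rfloor$. Counting only intersections within a block gives $Ee^{-\lambda Q_n}\le(Ee^{-Q_q/3})^b$. By (b), $\sup_qEe^{-Q_q/3}<1$. ∎

A *monomial* $Y$ is a list $(r_1,\dots,r_k)$ of integers $\ge2$. Its degree is $K=\sum r_i$, and we write $Y_n=\prod V_{r_i,n}$ and $Y_\infty=\prod V_{r_i}$. The empty list is denoted by $1$. The monomial $Q^jY$ is $Y$ with $j$ further entries equal to $2$.

## 3 Random symbol

Put $\eta=n^{-1/4}$. Define polynomials $P_j(v;y_3,\dots,y_{j+2})$ by the formal identity
$$\exp\Big(\sum_{r\ge3}\eta^{r-2}\frac{\kappa_rv^r}{r!}y_r\Big)=\sum_{j\ge0}\eta^jP_j(v;y).$$
Let $P_{j,n}(v)$ be the value of $P_j$ at $y_r=V_{r,n}$. These polynomials describe the departure from conditional normality.

The second source of corrections is the walk. Under [B], let $G_z(x)=\sum_kz^kp_k(x)$ and
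$$\mathfrak c=2\lim_{z\uparrow1}\Big(G_z(0)-\frac1{\sqrt{2\sigma^2(1-z)}}\Big)-1 .$$
The limit exists by (5) below. From now on $n$ runs through a fixed residue class modulo $d$.

**Proposition 1.** Assume [B]. For every monomial $Y$ there are smooth functions $a_l(\cdot\,;Y)$ on $[0,\infty)$, rapidly decreasing with all their derivatives, such that for every $m\ge1$
$$\Big|E[Y_ne^{-\lambda Q_n}]-\sum_{l<m}n^{-l/2}a_l(\lambda;Y)\Big|\le Cn^{-m/2}(1+\lambda)^{-M}\qquad(0\le\lambda\le n^{3/2}).\tag{1}$$
If $Y=1$, the right-hand side may be multiplied by $\lambda$. The functions $a_0$ and $a_1$ do not depend on the residue class, and
$$a_0(\lambda;Y)=E[Y_\infty e^{-\lambda Q}],\qquad a_1(\lambda;1)=-\mathfrak c\,\lambda\,Ee^{-\lambda Q}.\tag{2}$$

The proof is given in Section 5. Extend $a_l$ linearly in $Y$, identifying $y_{r_1}\cdots y_{r_k}$ with the list $(r_1,\dots,r_k)$. Under [C]$_m$, define for $j\le m$
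$$\psi_j(t)=\sum_{j'+2l=j}a_l\big(t^2/2;\,P_{j'}(it;\cdot)\big).$$
This is a Schwartz function. Define $F_j$ by $F_j(-\infty)=0$ and $\int e^{itx}F_j'(x)\,dx=\psi_j(t)$.

The first terms are explicit. Consider the random symbols
$$\varsigma_0=1,\qquad\varsigma_1(v)=\frac{\kappa_3V_3}6v^3,\qquad\varsigma_2(v)=\frac{\mathfrak c}2v^2+\frac{\kappa_4V_4}{24}v^4+\frac{\kappa_3^2V_3^2}{72}v^6 .$$
Let $\phi(x;q)$ be the centered normal density with variance $q$. By (2),
$$\psi_j(t)=E[\varsigma_j(it)e^{-t^2Q/2}],\qquad F_j'(x)=E[\varsigma_j(-\partial_x)\phi(x;Q)]\qquad(j=0,1,2).\tag{3}$$
Thus $F_0$ is the Kesten–Spitzer law. When [B] is not assumed, (3) is the definition of $F_0$ and $F_1$.

## 4 Asymptotic expansion formula

Put
$$\Delta_{n,m}=\sup_x\Big|P[Z_n\le n^{3/4}x]-\sum_{j=0}^mn^{-j/4}F_j(x)\Big|.$$
In particular, $\Delta_{n,0}$ is the Kolmogorov distance to the limit.

**Theorem 1.** Let $0<\alpha<1$.

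(a) If $E|\xi_0|^3<\infty$ and $E|X|^{2+\alpha}<\infty$, then $\Delta_{n,1}=o(n^{-1/4})+o(n^{-\alpha/2})$. In particular, if $E|\xi_0|^3<\infty$ and $E|X|^{5/2}<\infty$, then
$$\lim_{n\to\infty}n^{1/4}\Delta_{n,0}=\frac{|\kappa_3|}{6\sqrt{2\pi}}\,E[V_3Q^{-3/2}].\tag{4}$$

(b) There is a walk with $E|X|^q<\infty$ for all $q<2+\alpha$ such that, for Gaussian scenery, $n^{\alpha/2+\epsilon}\Delta_{n,0}\to\infty$ for every $\epsilon>0$. Hence no moment of $X$ of order below $5/2$ implies $\Delta_{n,0}=O(n^{-1/4})$.

**Theorem 2.** Let $m\ge1$, and assume [B] and [C]$_m$.

(a) $\Delta_{n,m}=o(n^{-m/4})+O(n^{-3/4})$.

(b) If $\xi_0$ is non-lattice, then $\Delta_{n,m}=o(n^{-m/4})+o(n^{-3/4})$.

(c) If $\limsup_{|u|\to\infty}|\chi(u)|<1$, then $\Delta_{n,m}=o(n^{-m/4})$.

(d) If $m\ge2$ and $\kappa_3=0$, then $n^{1/2}\Delta_{n,0}\to\sup|F_2|$. This limit is positive unless $\mathfrak c=\kappa_4=0$.

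**Theorem 3.** Let $m\ge1$, and assume [B] and [C]$_m$. Suppose that $\xi_0\in\rho_0+\delta\mathbb Z$ almost surely, with maximal span $\delta$. Then
$$\sup_{z\in n\rho_0+\delta\mathbb Z}\Big|\frac{n^{3/4}}\delta P[Z_n=z]-\sum_{j=0}^mn^{-j/4}F_j'(n^{-3/4}z)\Big|=o(n^{-m/4}).$$

**Remark 1.** A lattice scenery produces atoms of order $n^{-3/4}$, so the last term in Theorem 2(a) cannot be improved. No lattice correction appears at the orders $n^{-1/4}$ and $n^{-1/2}$.

## 5 Expansion for the functionals of the walk

This section proves Proposition 1, and [B] is in force throughout.

### 5.1 Green function

Let $\mathcal D$ be the open set of $z$ such that $zp(\theta)\ne1$ for all real $\theta$. It contains the closed unit disc except the $d$-th roots of unity. The formula
$$G_z(x)=\frac1{2\pi}\int_{-\pi}^\pi\frac{e^{-i\theta x}}{1-zp(\theta)}\,d\theta$$
continues $G_z(x)$ analytically to $\mathcal D$. Since $p$ is analytic in a strip, $G_z(x)$ decays exponentially in $x$, locally uniformly in $z$.

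Let $\beta(s)=\beta_1s+\beta_2s^2+\cdots$, with $\beta_1=\sqrt2/\sigma$, be the analytic solution of $\log Ee^{\beta X}=s^2$. Fix a small $\gamma>0$ and then a small $s_0>0$. For $0<|s|\le s_0$, the only zeros of $\beta\mapsto1-e^{-s^2}Ee^{\beta X}$ in $|\operatorname{Re}\beta|\le\gamma$ are $\beta(\pm s)$, modulo $2\pi i$. On the sector
$$\Sigma=\{0<|s|\le s_0,\ |\arg s|\le3\pi/8\}$$
we have $\pm\operatorname{Re}\beta(\pm s)\ge c|s|$. Hence $e^{-s^2}\in\mathcal D$ for $s\in\Sigma$.

Put $\varepsilon=1$ if $x\ge0$ and $\varepsilon=-1$ otherwise. Moving the line of integration to $\operatorname{Re}(i\theta)=\varepsilon\gamma$ crosses one pole and gives
$$G_{e^{-s^2}}(x)=\frac{\beta'(\varepsilon s)}{2s}e^{-\beta(\varepsilon s)x}+R_s(x),\qquad|R_s(x)|\le Ce^{-\gamma|x|}.\tag{5}$$
Here $R_s(x)$ is analytic, and the bound holds, on the whole disc $|s|\le s_0$. In particular,
$$|G_{e^{-s^2}}(x)|\le C|s|^{-1}e^{-c|s||x|}\qquad(s\in\Sigma).\tag{6}$$

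Finally, $X$ is concentrated on one residue class $\bar x$ modulo $d$, and $\bar x$ is prime to $d$. If $\omega^d=1$, choose a $d$-th root of unity $\zeta$ with $\zeta^{\bar x}=\omega$. Then
$$G_{\omega z}(x)=\zeta^xG_z(x).\tag{7}$$

### 5.2 Moments

**Lemma 2.** There are $C$ and $n_0$, depending only on the walk, with the following property. For each monomial $Y$ of degree $K$ there are real numbers $c_j(Y)$ such that
$$\Big|EY_n-\sum_{j<J}c_j(Y)n^{-j/2}\Big|\le\big(C(K+J)\big)^{C(K+J)}n^{-J/2}\qquad(J\ge1,\ n\ge n_0).$$
Moreover, $c_0(Y)=EY_\infty$, and $c_1(Y)$ does not depend on the residue class.

*Proof.* We may assume $k\ge1$.

*Step 1: generating function.* Choose $\iota:\{1,\dots,K\}\to\{1,\dots,k\}$ taking the value $i$ exactly $r_i$ times. Then
$$n^{(K+k)/2}EY_n=\sum_{x\in\mathbb Z^k}\ \sum_{0\le j_1,\dots,j_K<n}P[S_{j_a}=x_{\iota(a)}\text{ for all }a].$$
Sort the pairs $(j_a,a)$ lexicographically, and let $\pi$ be the resulting permutation. Summing over all $n\ge1$ and using the Markov property, we get
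$$H(z):=\sum_{n\ge1}z^nn^{(K+k)/2}EY_n=\frac z{1-z}\sum_\pi\sum_{x\in\mathbb Z^k}\prod_{a=1}^K\big(G_z(\nabla_a)-e_a1_{\{\nabla_a=0\}}\big).\tag{8}$$
Here $\nabla_a=x_{\iota(\pi(a))}-x_{\iota(\pi(a-1))}$, with $\iota(\pi(0))=0$ and $x_0=0$. Also $e_a=1$ if $a\ge2$ and $\pi(a-1)>\pi(a)$, and $e_a=0$ otherwise.

Regard the indices $a$ as the edges of a connected multigraph on $\{0,\dots,k\}$. We bound the sum over $x$ by summing along a spanning tree and taking suprema on the other edges. This shows that $H$ is analytic on $\mathcal D$, and that it is at most $K!\,C^K$ on any fixed compact subset. By (6) and (7), the functions
$$B_\omega(s)=s^{K+k+2}H(\omega e^{-s^2})\qquad(\omega^d=1)$$
are bounded by $K!\,C^K$ on $\Sigma$.

*Step 2: continuation.* We claim that $B_\omega$ extends analytically to the disc $|s|\le\rho:=c/K$, and is bounded there by $B_*:=(CK)^{CK}$.

Split $\mathbb Z^k$ according to the order pattern of $x_0,\dots,x_k$, ties included. There are at most $(k+1)^{k+1}$ patterns. Each is parametrized by at most $k$ gaps $y_l\ge1$ between consecutive distinct values. Each $\nabla_a$ is $\varepsilon_a$ times the sum of the gaps crossed by the edge $a$, where $\varepsilon_a$ is its sign as in (5).

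Insert (5) and (7) in (8), absorbing the indicator into $R_s$. The product becomes a sum of $2^K$ terms, in which each edge is either principal or a remainder. The phases and the exponentials of the principal edges combine to
$$\prod_l\zeta_l^{y_l}e^{-\lambda_l(s)y_l},\qquad\zeta_l^d=1,\qquad\lambda_l(s)=\sum_{a\text{ principal, crossing }l}\varepsilon_a\beta(\varepsilon_as).$$
If $c$ is small, then $|\lambda_l(s)|\le\min(\gamma/2,1/d)$ on the disc. The joint sum over the gaps crossed by some remainder edge therefore converges there, and it is analytic and at most $C^K$.

Every other gap is crossed by $m_l\ge1$ edges, all of them principal. The sum over such a gap factors out. For $s>0$ it equals
$$\big(\zeta_l^{-1}e^{\lambda_l(s)}-1\big)^{-1},\qquad\lambda_l(s)=m_l\beta_1s\,(1+O(s)).$$
After multiplication by $s$, this is analytic and bounded by $C$ on the disc. There are at most $k$ such factors and at most $K$ prefactors from (5). Finally, $s^2z/(1-z)$ is analytic and bounded, and it is $O(s^2)$ when $\omega\ne1$. The claim follows.

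Write $B_\omega(s)=\sum_jb_{\omega,j}s^j$. Then $|b_{\omega,j}|\le B_*\rho^{-j}$, and $b_{\omega,0}=b_{\omega,1}=0$ for $\omega\ne1$. Treating $|s|\le\rho/2$ and $|s|>\rho/2$ separately, we obtain
$$\Big|B_\omega(s)-\sum_{j<J}b_{\omega,j}s^j\Big|\le3B_*(2|s|/\rho)^J\qquad(s\in\Sigma).\tag{9}$$
For $|s|>\rho/2$, the same bound holds for the Taylor polynomial alone.

*Step 3: coefficients.* We use singularity analysis [5], keeping track of the constants. Let $\mathcal H_n$ consist of the arc $|w|=1/n$, $|\arg w|\le3\pi/4$, and the two rays $\arg w=\pm3\pi/4$, $|w|\ge1/n$. Fix a small $w_0>0$ depending only on the walk, and arrange that $\rho^2\le w_0$.

For $n>1/w_0$, deform Cauchy's contour inside $\mathcal D$ into the curves $z=\omega e^{-w}$, with $w\in\mathcal H_n$ and $|w|\le w_0$, joined by arcs of the circle $|z|=e^{w_0/\sqrt2}$. These arcs contribute at most $K!\,C^Ke^{-cn}$.

On each of the other curves put $s=\sqrt w$. Replace $B_\omega$ by its Taylor polynomial, and extend the integral to all of $\mathcal H_n$. By (9) and the sentence following it, the total error is at most
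$$CB_*(2/\rho)^J\int_{\mathcal H_n}|w|^{(J-K-k-2)/2}|e^{nw}|\,|dw|\le CB_*(2/\rho)^J(CJ)^{J/2}n^{(K+k-J)/2}.$$
Hankel's formula $\frac1{2\pi i}\int_{\mathcal H_n}w^{-b}e^{nw}dw=n^{b-1}/\Gamma(b)$ now proves the estimate, with
$$c_j(Y)=\sum_\omega\frac{\omega^{-n}\,b_{\omega,j}}{\Gamma(1+(K+k-j)/2)}.$$
Only $\omega=1$ contributes to $c_0$ and $c_1$. The coefficients are real by uniqueness of asymptotic expansions. Lemma 1 identifies $c_0$. ∎

### 5.3 The first correction

**Lemma 3.** $c_1(Q^k)=k\,\mathfrak c\,EQ^{k-1}$ for $k\ge1$.

*Proof.* Take $K=2k$, $w=s^2$ and $z=e^{-w}$, and let $s\downarrow0$. We need (8) up to relative order $s^2$. Let
$$g_s(x)=\frac{\beta_1}{2s}e^{-\beta_1s|x|}.$$
This is the resolvent kernel of Brownian motion at $w$, so $g_s*g_s=-\partial_wg_s$ and $\int g_s=1/w$.

The sequence $\iota(\pi(1)),\dots,\iota(\pi(2k))$ is a word in which each of $k$ letters occurs twice. Each word comes from $2^k$ permutations. A loop of the multigraph is a pair of equal adjacent letters.

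For a non-loop edge, (5) gives
$$G_z(x)=g_s(x)+\beta_2g_s(x)\Big(\frac{2s}{\beta_1}\operatorname{sgn}x-s^2x\Big)+O\big(e^{-\gamma|x|}+se^{-cs|x|}\big).$$
The last term and the indicator in (8) contribute relative order $s^2$. To see this, choose a spanning tree containing the edge. The middle term is odd and of relative order $s$. Products containing it once cancel under $x\mapsto-x$, and those containing it more often are negligible. So every non-loop edge may be given the weight $g_s$. Averaging over the $2^k$ permutations, each loop has weight
$$G_z(0)-\tfrac12=g_s(0)+\tfrac12\mathfrak c+O(s).$$

Next we replace the sum over $\mathbb Z^k$ by the integral over $\mathbb R^k$. An order pattern contributes a constant times
$$\prod_l\frac1{e^{m_l\beta_1s}-1}=\prod_l\Big(\frac1{m_l\beta_1s}-\frac12+O(s)\Big).$$
The leading terms of the patterns without ties add up to the integral. A pattern with exactly one tie is obtained by collapsing a gap in exactly two patterns without ties. Its leading term cancels the two corresponding terms $-\frac12$. The relative error is therefore $O(s^2)$.

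Put
$$A_k(w)=\frac{2^k}w\sum_{\text{words}}\int_{\mathbb R^k}\prod_{a=1}^{2k}g_s(\nabla_a)\,dx,\qquad A_0(w)=\frac1w .$$
By scaling and the value of $c_0$, we have $A_k(w)=\Gamma(1+3k/2)\,EQ^k\,w^{-1-3k/2}$.

The term linear in $\mathfrak c$ is a sum over words with one marked loop. Such a word arises by choosing one of the $k$ letters and inserting it, doubled, into a word in the other letters. Integrate out its position. Insertion into an edge replaces $g_s$ by $-\partial_wg_s$. Insertion at the end replaces $1/w$ by $1/w^2=-\partial_w(1/w)$. By Leibniz's rule,
$$H(e^{-w})=A_k(w)-k\,\mathfrak c\,A_{k-1}'(w)+O(w^{-3k/2}).$$
The formula for $c_1$ in Lemma 2 gives the result. ∎

### 5.4 Proof of Proposition 1

Fix $Y$; constants may now depend on it. Put $h=n^{-1/2}$, $f_n(\lambda)=E[Y_ne^{-\lambda Q_n}]$ and
$$\Pi_L(h)=\sum_{k<L}\frac{(-\lambda)^k}{k!}\sum_{j<L}c_j(Q^kY)h^j .$$

*Step 1: polynomial approximation.* Let $L\ge L_0:=\lceil A(1+\lambda)^2\rceil$, where $A$ is a large constant. By Lemma 1, truncating the exponential series after $L$ terms costs at most
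$$\lambda^LE[Q_n^LY_n]/L!\le(C\lambda/\sqrt L)^L\le e^{-L}.$$
Applying Lemma 2 with $J=L$ to the retained terms costs at most $L^{CL}h^L$. So there is $\nu\ge2$, independent of $\lambda$, such that
$$|f_n(\lambda)-\Pi_L(h)|\le2e^{-L}\qquad(L\ge L_0,\ h\le L^{-\nu}).\tag{10}$$

*Step 2: Markov's inequality.* A real polynomial $D$ of degree at most $L$ satisfies $\|D'\|\le2L^2\tau^{-1}\|D\|$ in the supremum norm of $[0,\tau]$ (A. A. Markov; see [3]). Take $\tau=L^{-\nu}$. Every point of $[0,\tau]$ is within $d\tau^3$ of an admissible value $h=n^{-1/2}\le\tau$. If $|D|\le B$ at these values, then $\|D\|\le B+2dL^2\tau^2\|D\|$. As $A$ is large, we get $\|D\|\le2B$, and hence
$$\|D^{(j)}\|\le2B\,(2L^{\nu+2})^j.\tag{11}$$

Put $D_{L_0}=\Pi_{L_0}$, and $D_L=\Pi_L-\Pi_{L-1}$ for $L>L_0$. The $f_n$ are uniformly bounded. So by (10), the bound (11) applies to $D_{L_0}$ with $B=C$, and to $D_L$ with $B=Ce^{-L}$ for $L>L_0$. Consequently
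$$a_j(\lambda;Y):=\sum_{L\ge L_0}\frac{D_L^{(j)}(0)}{j!}=\sum_{k\ge0}\frac{(-\lambda)^k}{k!}c_j(Q^kY)\tag{12}$$
converges and is at most $C_jL_0^{(\nu+2)j}$ in absolute value.

Suppose $h\le L_0^{-\nu}$, and let $L_1=\lfloor h^{-1/\nu}\rfloor$. By (10),
$$f_n(\lambda)=\sum_{L_0\le L\le L_1}D_L(h)+O(e^{-L_1}).$$
Expand each $D_L$ to order $m$ by Taylor's formula. By (11), the remainders add up to at most $Ch^mL_0^{(\nu+2)m}$. The terms $L>L_1$ of (12) add up to $O(e^{-L_1/2})=O(h^m)$. Therefore
$$\Big|f_n(\lambda)-\sum_{j<m}a_j(\lambda;Y)h^j\Big|\le C_m(1+\lambda)^{C_m}h^m.\tag{13}$$
For $h>L_0^{-\nu}$, (13) follows directly from the bound on the $a_j$. Thus (13) holds for all $n$ and all $\lambda\ge0$.

*Step 3: decay.* By Lemma 1 and the Cauchy–Schwarz inequality, $|f_n(\lambda)|\le C(1+\lambda)^{-M}$ for $\lambda\le n^{3/2}$. Suppose that $a_0,\dots,a_{j-1}$ are rapidly decreasing. By (13),
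$$|a_j|\le h^{-j}\Big(|f_n|+\sum_{l<j}|a_l|\Big)+C_{j+1}(1+\lambda)^{C_{j+1}}h .$$
Choosing $h$ comparable to a large negative power of $1+\lambda$ shows that $a_j$ is rapidly decreasing too.

To prove (1), use (13) with $m+1$ in place of $m$ when $h(1+\lambda)^{C_{m+1}+M}\le1$. In the opposite case $h^{-m}$ is bounded by a power of $1+\lambda$, and (1) follows from the decay of each term on its left-hand side.

Finally, $f_n'(\lambda)=-E[Q_nY_ne^{-\lambda Q_n}]$. Integrating the expansion for the monomial $QY$ gives $\partial_\lambda a_j(\lambda;Y)=-a_j(\lambda;QY)$. This proves the assertion on derivatives. For $Y=1$ it also gives the extra factor $\lambda$, because $f_n(0)=1$. The remaining assertions follow from (12) and Lemmas 1–3. ∎

## 6 Proof of Theorems 2 and 3

The two lemmas of this section do not use [B]. We write $E_S$ and $E_\xi$ for the expectations over the walk and over the scenery, and we put $\Phi_n(t)=Ee^{it\eta^3Z_n}$.

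### 6.1 Decay of the characteristic function

**Lemma 4.**

(a) There is $u_0>0$ such that $E_\xi|E_Se^{iuZ_n}|\le C(1+n|u|^{4/3})^{-M}$ for $|u|\le u_0$.

(b) For each $\epsilon>0$, we have $E_\xi|E_Se^{iuZ_n}|=O(n^{-M})$ uniformly on $\{u:|\chi(u)|\le1-\epsilon\}$.

*Proof.* Fix integers $q\ge1$ and $1\le R\le C\sqrt q$. Cut the steps into $b=\lfloor n/2q\rfloor$ blocks of length $2q$ and a remainder. Exchanging the two halves of the $j$-th block preserves the law of the walk, and it does not move the walk outside that block. It changes $Z_n$ by
$$\Xi_j=\sum_xU_j(x)\,\xi_{S_{2qj}+x}.$$
Here $U_j$ is the difference of the two occupation measures, seen from the start of the block. The $U_j$ are i.i.d. Averaging over independent fair exchanges gives
$$|E_Se^{iuZ_n}|\le E_S\prod_{j<b}|\cos(u\Xi_j/2)|.\tag{14}$$

Call a block *good* if $U_j$ is supported in $[-R,R]$ and $\prod_x|\chi(uU_j(x))|\le1-c_1$. For a good block, the Cauchy–Schwarz inequality gives $E_\xi|\cos(u\Xi_j/2)|\le(1-c_1/2)^{1/2}$.

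Suppose that a block is good with probability at least $c_2>0$. Then at least $c_2b/2$ blocks are good, except with probability $e^{-cb}$. Partition $\mathbb Z$ into cells of length $2R+1$, and let $n_I$ count the $j<b$ with $S_{2qj}\in I$. The walk is in a given cell after $2qj$ steps with probability at most $C(1+j)^{-1/2}$. As in Lemma 1, it follows that $\sum_IEn_I^r\le C_rb^{(r+1)/2}$. So $\max_In_I\le b^{3/4}$, except with probability $O(b^{-M})$.

Outside these two events, we can select $cb^{1/4}$ good blocks that start in distinct, non-adjacent cells. Their variables $\Xi_j$ involve disjoint parts of the scenery. The expectation of (14) is therefore at most $C(1+b)^{-M}$. It remains to choose $q$ and $R$.

For (b), take $q=1$ and two distinct points $x',x''$ in the support of $X$, and let $R=\max(|x'|,|x''|)$. A block with these two steps is good, because the product equals $|\chi(u)|^2$.

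For (a), take $q=\lceil|u|^{-4/3}\rceil$ and $R=\lceil A\sqrt q\rceil$. Let $T_1,T_2$ be the displacements over the two halves of a block. For $A$ large and $u_0$ small, the following three properties hold together with probability bounded below:

- each half stays within $R/2$ of its starting point;
- $|T_1-T_2|\ge\sqrt q$;
- each half visits every site at most $q^{5/8}$ times.

This follows from Kolmogorov's inequality, the central limit theorem and Lemma 1(a). Since $|\sum_xxU_j(x)|=q|T_1-T_2|$, on this event
$$\sum_xU_j(x)^2\ge\frac{q^3}{(2R+1)R^2}\ge c\,u^{-2},\qquad\max_x|uU_j(x)|\le Cq^{-1/8}.$$
As $|\chi(v)|\le e^{-v^2/4}$ for small $v$, the block is good. ∎

### 6.2 Decomposition of the characteristic function

**Lemma 5.** Under [C]$_m$ with $m\ge1$, uniformly in $|t|\le n^{1/8}$,
$$\Phi_n(t)=\sum_{j=0}^m\eta^jE\big[P_{j,n}(it)e^{-t^2Q_n/2}\big]+o(\eta^m)\,t^2(1+|t|)^{-M}.$$

*Proof.* Put $u_x=t\eta^3N_n(x)$. Then $\Phi_n(t)=E\prod_x\chi(u_x)$ and $\sum_xu_x^r=\eta^{r-2}t^rV_{r,n}$. Let $\Lambda=1+|t|+\sum_{r=2}^{m+2}V_{r,n}$.

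On the event $\Omega_n=\{\max_xN_n(x)\le n^{9/16}\}$ we have $|u_x|\le n^{-1/16}$. There $\prod_x\chi(u_x)=e^{-t^2Q_n/2+W}$, where
$$W=\sum_{r=3}^{m+2}\eta^{r-2}\frac{\kappa_r(it)^r}{r!}V_{r,n}+o(\eta^m)|t|^{m+2}V_{m+2,n}$$
and the $o(\cdot)$ has a non-random bound. For large $n$ we also have $|W|\le t^2Q_n/4$ and $|W|\le C\eta|t|^3V_{3,n}$. Expanding $e^W$ to order $m$ gives
$$\Big|\prod_x\chi(u_x)-e^{-t^2Q_n/2}\sum_{j\le m}\eta^jP_{j,n}(it)\Big|\le o(\eta^m)|t|^3\Lambda^Ce^{-t^2Q_n/4}.$$
Off $\Omega_n$, both terms on the left differ from $1$ by at most $Ct^2\Lambda^C$, and $P[\Omega_n^c]=O(n^{-M})$. Take expectations, and use the Cauchy–Schwarz inequality and Lemma 1. ∎

### 6.3 Estimates of error bounds

Insert Proposition 1 in Lemma 5. For $j\ge1$ the polynomial $P_j$ is divisible by $v^3$, and for $j=0$ we have the extra factor $\lambda=t^2/2$. Hence
$$\int_{|t|\le n^{1/8}}\Big|\Phi_n(t)-\sum_{j\le m}\eta^j\psi_j(t)\Big|\big(1+|t|^{-1}\big)\,dt=o(\eta^m).\tag{15}$$
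The integral of each $|\psi_j|$ over $|t|>n^{1/8}$ is $O(n^{-M})$. By Lemma 4(a), so is the integral of $|\Phi_n|$ over $n^{1/8}<|t|\le u_0n^{3/4}$.

Esseen's smoothing inequality [11, Chapter V] gives, for every $T>0$,
$$\Delta_{n,m}\le C\int_{-T}^T\Big|\Phi_n(t)-\sum_{j\le m}\eta^j\psi_j(t)\Big|\frac{dt}{|t|}+\frac CT.\tag{16}$$

*Proof of Theorem 2.* For (a), take $T=u_0n^{3/4}$. For (b), take $T=An^{3/4}$ with $A$ arbitrarily large. For (c), take $T=n^m$. In the last two cases $|\chi|$ is bounded away from $1$ on the added range of $u=t\eta^3$, so Lemma 4(b) applies.

The limit in (d) follows from (a), since $F_1=0$. By (3), the Taylor expansion of $\psi_2$ at zero shows that $F_2=0$ forces $\mathfrak c=0$ and then $\kappa_4=0$. ∎

*Proof of Theorem 3.* For $z\in n\rho_0+\delta\mathbb Z$,
$$\frac{n^{3/4}}\delta P[Z_n=z]=\frac1{2\pi}\int_{|t|\le\pi n^{3/4}/\delta}e^{-it\eta^3z}\Phi_n(t)\,dt .$$
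Since $\delta$ is maximal, $|\chi|$ is bounded away from $1$ on $u_0\le|u|\le\pi/\delta$. Apply (15) and both parts of Lemma 4. ∎

## 7 Walks with few moments

### 7.1 Comparison of two walks

Choose a bounded step $X'$ satisfying [A] with the same variance as $X$. A suitable symmetric law on $\{0,\pm1,\pm k\}$, with $k$ large, will do. Primes refer to the corresponding walk.

**Lemma 6.** If $E|X|^{2+\alpha}<\infty$ with $0<\alpha<1$, then uniformly in $|t|\le n^{1/8}$,
$$\big|Ee^{-t^2Q_n/2}-Ee^{-t^2Q_n'/2}\big|\le o(n^{-\alpha/2})\,|t|\,(1+|t|)^{-M}.$$

*Proof.* Let $g=(g_x)$ be a standard Gaussian scenery. Work in the space $L^2$ of complex functions of $g$, with the unitary shift $\mathsf T$. Put $u=t\eta^3$ and $\mathsf P=\sum_xp_1(x)\mathsf T^x$, and let $\mathsf U$ be multiplication by $e^{iug_0}$. Then
$$v_k:=(\mathsf{UP})^k1=E_S\exp\Big(iu\sum_{j<k}g_{S_j}\Big),\qquad|v_k|\le1,\qquad Ev_n=Ee^{-t^2Q_n/2}.$$
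Let $\mu_k$ be the spectral measure of $v_k$ for $\mathsf T$, on $(-\pi,\pi]$. In this representation $\mathsf P$ is multiplication by $p(\theta)$. The main estimate is
$$\int|\theta|^b\,\mu_k(d\theta)\le Ct^2(1+t^2)^2n^{-b/2}\qquad(k\le n,\ 2<b<3).\tag{17}$$

*Step 1: covariances.* Put $w_k=v_{k+1}-\mathsf Pv_k=(\mathsf U-1)\mathsf Pv_k$. We show that
$$\sum_x|\operatorname{Cov}(w_k,\mathsf T^xw_k)|\le Cu^2(1+t^2)^2\qquad(k<n).\tag{18}$$
If $N$ is the occupation measure at times $1,\dots,k$, then
$$w_k=E_S\big[e^{iu\langle N+1_{\{0\}},g\rangle}-e^{iu\langle N,g\rangle}\big].$$
For finitely supported $A,B\ge0$, the covariance of $e^{iu\langle A,g\rangle}$ and $e^{iu\langle B,g\rangle}$ is
$$\mathcal K(A,B)=e^{-u^2\|A-B\|^2/2}-e^{-u^2(\|A\|^2+\|B\|^2)/2},\qquad0\le\mathcal K(A,B)\le u^2\langle A,B\rangle .$$
Differentiation shows that $|\partial_{A(0)}\partial_{B(x)}\mathcal K|$ is at most
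$$u^21_{\{x=0\}}+u^4\big(A(0)A(x)+B(0)B(x)+B(0)A(x)\big)+u^6A(0)B(x)\langle A,B\rangle .$$
The covariance in (18) is the expectation of a mixed unit difference of $\mathcal K$ in $A(0)$ and $B(x)$. It is thus bounded by the expectation of the last display with $A=N_n$ and $B=\tilde N_n(\cdot-x)$, where $\tilde N_n$ is an independent copy of $N_n$.

Now sum over $x$, using $\sum_xN_n(x)=n$ and $\sup_xEN_n(x)\le C\sqrt n$. The result is at most $u^2+Cu^4n^{3/2}+Cu^6n^3$, which proves (18).

*Step 2: proof of (17).* By (18), the spectral measure of $w_k$ has a density at most $Cu^2(1+t^2)^2$ on $\{\theta\ne0\}$. Choose $\theta_0>0$ such that $|p(\theta)|\le e^{-c\theta^2}$ for $|\theta|\le\theta_0$. Since $v_k=1+\sum_{j<k}\mathsf P^{k-1-j}w_j$, Minkowski's inequality gives
$$\Big(\int_{|\theta|\le\theta_0}|\theta|^bd\mu_k\Big)^{1/2}\le C|u|(1+t^2)\sum_{j<n}(1+j)^{-(b+1)/4}\le C|t|(1+t^2)n^{-b/4}.$$
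For the remaining frequencies, note that $v_{k+1}-v_k=(\mathsf{UP})^k(\mathsf U1-1)$. Therefore
$$\|(1-\mathsf P)v_k\|\le\|v_{k+1}-v_k\|+\|w_k\|\le2|u|.$$
It follows that $\mu_k(|\theta|>\theta_0)\le Cu^2=Ct^2n^{-3/2}$. This proves (17).

*Step 3: telescoping.* Fix $b_1=2+\alpha<b_2<b_3<3$. The two steps have the same first two moments, so for every $\epsilon>0$
$$|p(\theta)-p'(\theta)|\le\epsilon|\theta|^{b_1}+C_\epsilon|\theta|^{b_2}.$$
Apply Hölder's inequality between (17) with $b=b_3$ and the total mass $\|v_k\|^2\le1$. With $c=2(1-b_2/b_3)$ we get
$$\int|p-p'|\,d\mu_k\le o(n^{-1-\alpha/2})\,|t|(1+|t|)^5\|v_k\|^c.\tag{19}$$
The same estimate holds for $v_k'$. It also holds for $\tilde v_k=(\mathsf U^*\mathsf P^*)^k1$, which is $v_k$ for the step $-X$ and the parameter $-u$.

Telescoping the two products of operators gives
$$Ev_n-Ev_n'=\sum_{j=0}^{n-1}\big\langle(\mathsf P-\mathsf P')v'_{n-1-j},\,\tilde v_{j+1}\big\rangle .$$
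By the spectral theorem and the Cauchy–Schwarz inequality, each term is at most the geometric mean of two integrals of the form (19). One of the two indices is at least $n/2$. By Lemma 4(a), the corresponding vector $v$ satisfies $\|v\|^2\le E|v|\le C(1+|t|)^{-M}$. Summing over $j$ completes the proof. ∎

### 7.2 Proof of Theorem 1

(a) Apply Lemma 5 with $m=1$. By Lemma 6, and by Proposition 1 for $X'$, its leading term is
$$\psi_0(t)+o(n^{-\alpha/2})|t|(1+|t|)^{-M}.$$
By Lemma 1, $E[V_{3,n}e^{-t^2Q_n/2}]$ converges to $E[V_3e^{-t^2Q/2}]$ and is at most $C(1+|t|)^{-M}$ for $|t|\le n^{1/8}$. Dominated convergence, Lemma 4(a) and (16) with $T=u_0n^{3/4}$ give the bound on $\Delta_{n,1}$.

By (3), $F_1(x)=-\frac{\kappa_3}6E[V_3\,\partial_x^2\phi(x;Q)]$. The function $|\partial_x^2\phi(x;q)|$ is largest at $x=0$, where it equals $(2\pi)^{-1/2}q^{-3/2}$. This gives (4).

(b) Let $P[X=\pm k]=c\,k^{-3-\alpha}$ for $k\ge1$, with $c$ so small that $P[X=0]>1/2$. Then $p>0$ and
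$$p(\theta)=1-\tfrac12\sigma^2\theta^2+(c_1+o(1))|\theta|^{2+\alpha},\qquad c_1>0 .$$
Laplace's method gives $p_k(0)=(2\pi\sigma^2k)^{-1/2}+(c_2+o(1))k^{-(1+\alpha)/2}$ with $c_2>0$. Hence
$$EQ_n=n^{-3/2}\Big(n+2\sum_{k=1}^{n-1}(n-k)p_k(0)\Big)=EQ+(c_3+o(1))n^{-\alpha/2},\qquad c_3>0 .$$
Now $EQ_n$ and $EQ$ are the second moments of $n^{-3/4}Z_n$ and of $F_0$. For Gaussian scenery, all moments of these laws are bounded in $n$. Truncation at a level $A\ge1$ therefore gives
$$|EQ_n-EQ|\le CA^2\Delta_{n,0}+CA^{-M}.$$
Take $A=n^{\epsilon/4}$. ∎

## 8 Simple random walk in a coin-tossing scenery

Let $X$ and $\xi_0$ take the values $\pm1$ with probability $1/2$. Then $G_z(0)=(1-z^2)^{-1/2}$, so $\mathfrak c=-1$. Also $\kappa_4=-2$, and the odd cumulants vanish, so $F_j=0$ for odd $j$. Theorem 2 gives, uniformly in $x$,
$$P[Z_n\le n^{3/4}x]=F_0(x)-\frac1{\sqrt n}\,E\Big[\frac12\partial_x\phi(x;Q)+\frac{V_4}{12}\partial_x^3\phi(x;Q)\Big]+O(n^{-3/4}).$$
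The Kolmogorov distance is thus of exact order $n^{-1/2}$. For even $n$, Theorem 3 refines the return probability found in [2]:
$$P[Z_n=0]=\sqrt{\frac2\pi}\;n^{-3/4}\Big\{EQ^{-1/2}+\frac1{\sqrt n}\,E\Big[\frac12Q^{-3/2}-\frac14V_4Q^{-5/2}\Big]+O\Big(\frac1n\Big)\Big\}.$$
The expansion in braces continues to every order in $n^{-1/2}$.

**Remark 2.** The terms $F_j$ with $j\ge3$ are determined by (8) and (12), but we give no closed form for them. For a periodic walk, those with $j\ge4$ may depend on $n$ modulo $d$.

**Remark 3.** Condition [B] enters only through Proposition 1. We have not determined how many moments of the step are needed for a given order beyond the first.
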